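\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{A short proof of the dimension bounds for non-escaping points of Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short, self-contained proof of the estimates of Bergweiler and Ding for the
dimension of the radial Julia set of a Zorich map. The proof also closes the gap of a
factor~$2$ between their lower and upper bounds.
\end{abstract}

\section{Introduction}\label{intro}
For an entire function $f$, let $J(f)$ be its \emph{Julia set}, where the iterates $f^n$
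fail to be normal, and let $I(f)$ be its \emph{escaping set}, where they tend to infinity.
A basic example is $E_\lambda(z):=\lambda e^z$ with $0<\lambda<1/e$. Here the Julia set is
the complement of the basin of an attracting fixed point, by a result of Devaney and
Krych~\cite{Devaney1984}, and McMullen~\cite{McMullen1987} proved that its Hausdorff
dimension $\dim J(E_\lambda)$ equals~$2$.

The \emph{radial Julia set} $J_{\rm r}(E_\lambda):=J(E_\lambda)\setminus I(E_\lambda)$ and
its subset $J_{\rm bd}(E_\lambda)$ of points with bounded orbit are much smaller.
Karpi\'nska~\cite{Karpinska1999} found that $\dim J_{\rm bd}(E_\lambda)$ exceeds $1$ but
tends to $1$ as $\lambda\to0$. Urba\'nski and Zdunik~\cite{Urbanski2003} showed that the two
sets have the same dimension and that it is less than~$2$.

Zorich maps~\cite{Zorich1967} are quasiregular counterparts of the exponential function in
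$\R^d$, $d\geq2$; see also~\cite[\S 6.5.4]{Iwaniec2001}. Write points of $\R^d$ as
$x=(x',x_d)$ with $x'\in\R^{d-1}$, and let $|\cdot|$ be the Euclidean norm. Take $\rho>0$
and a bi-Lipschitz map $h$ of $Q:=[-\rho,\rho]^{d-1}$ onto the hemisphere
$\{x\in\R^d\colon |x|=1,\ x_d\geq0\}$. Extend $h$ to $\R^{d-1}$ by reflecting repeatedly,
in the faces of the cubes in the domain and in the hyperplane $x_d=0$ in the range.
The Zorich map $F$ and the maps to be iterated are
\[
F(x):=e^{x_d}h(x')\quad\text{and}\quad f_a(x):=F(x)-\overline a,
\quad\text{where }\overline a:=(0,\dots,0,a).
\]
For large $a$ the map $f_a$ has an attracting fixed point $\xi_a$, and its dynamics
resemble those of $E_\lambda$; see Bergweiler~\cite{Bergweiler2010} and
Comd\"uhr~\cite{Comduehr2019}. Let $J_{\rm r}(f_a)$ be the set of points whose orbit tends
neither to $\xi_a$ nor to infinity, and let $J_{\rm bd}(f_a)$ be the set of points of
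$J_{\rm r}(f_a)$ with bounded orbit. Our aim is to give a simpler proof of the following
result of Bergweiler and Ding~\cite[Theorem~1.1]{Bergweiler2021}.

\begin{theorem}\label{thm1}
For all sufficiently large $a$,
\begin{align*}
d-1+\frac12\frac{\log\log a}{\log a}-\frac{\log\log\log a}{\log a}
&<\dim J_{\rm bd}(f_a)\\
&\leq\dim J_{\rm r}(f_a)\leq d-1+\frac{\log\log a}{\log a}.
\end{align*}
\end{theorem}

The simpler argument gives more. For $\kappa\in\R$ put
\[
\eps_\kappa(a):=\frac{\log\log a-\log\log\log a+\kappa}{\log a}.
\]
\begin{theorem}\label{thm2}
There is a constant $C>0$, depending only on $F$, such that for all sufficiently large $a$,
\[
d-1+\eps_{-C}(a)\leq\dim J_{\rm bd}(f_a)\leq\dim J_{\rm r}(f_a)\leq d-1+\eps_C(a).
\]
\end{theorem}

These inequalities imply those of Theorem~\ref{thm1} once $\frac12\log\log a>C$ and
$\log\log\log a\geq C$. Bergweiler and Ding asked for which $\eta\in[\frac12,1)$ one has
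$\dim J_{\rm bd}(f_a)>d-1+\eta\log\log a/\log a$ for large~$a$. By Theorem~\ref{thm2} this
is the case for all of them.

For $d=2$, $\rho=\pi/2$ and $h(x)=(\sin x,\cos x)$, the map $f_a$ is conjugate to
$E_\lambda$ with $\lambda=e^{-a}$. In this case Theorem~\ref{thm2} is not new:
Bergweiler, Cui and Wang~\cite[Section~1]{Bergweiler2026} point to a paper from 2004 which
contains a four-term asymptotic formula for $\dim J_{\rm r}(E_\lambda)$. We know that paper
only through their account. They also extend the upper bound in Theorem~\ref{thm1} from
$E_\lambda$ to a wider class of entire functions. For general Zorich maps the upper bound
in Theorem~\ref{thm2} is implicit in~\cite[Section~3]{Bergweiler2021}, while the lower
bound appears to be new.

Our proof differs from that in~\cite{Bergweiler2021} in two main respects. First, it uses
neither derivatives nor inverse branches. The distortion estimates taken there
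from~\cite{Bergweiler2010,Comduehr2019} are replaced by the law of cosines.
Second, the lower bound is obtained there from a doubly indexed system of inverse branches
of $f_a^2$, whose size has to be balanced against the exponent. One of the two steps is
estimated by its worst case, and this causes the factor~$\frac12$. We use a single step of
$f_a$ modulo its periods, and we sort points according to the box that contains their
\emph{image}. This box determines the expansion up to a constant factor. Thus both bounds
are governed by the same sum, which is comparable to a geometric series.

The underlying tools are known. Working modulo the periods is a device of Urba\'nski and
Zdunik~\cite{Urbanski2003}, and Karpi\'nska~\cite{Karpinska1999} already estimated the
dimension of sets coded by finitely many symbols. Section~\ref{upperbound} is a shortened
form of the covering argument in~\cite[Section~3]{Bergweiler2021};
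compare also~\cite[Theorem~7.2]{Urbanski2003}. Lemma~\ref{lemma3} is classical, but we
include its proof, so that no result from the papers cited is needed.

\section{Preliminaries}\label{prelims}
We write $f=f_a$ and assume throughout that $a$ is large, in a way depending only on~$F$.
Let $L\geq1$ be a bi-Lipschitz constant for $h$ on $Q$. The extension of $h$ is continuous,
has the periods $4\rho r$ and is $L$-bi-Lipschitz on each of the cubes $Q+2\rho r$, where
$r\in\Z^{d-1}$. In particular, it is $L$-Lipschitz on $\R^{d-1}$. Note also that
\begin{equation}\label{norm}
e^{x_d}=|F(x)|=|f(x)+\overline a|.
\end{equation}

\begin{lemma}\label{lemma1}
For all $x,y\in\R^d$,
\begin{equation}\label{lip}
|f(x)-f(y)|\leq L\max\{e^{x_d},e^{y_d}\}\,|x-y|.
\end{equation}
If $x'$ and $y'$ lie in a common cube $Q+2\rho r$, then also
\begin{equation}\label{colip}
|f(x)-f(y)|\geq L^{-1}\min\{e^{x_d},e^{y_d}\}\,|x-y|.
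\end{equation}
\end{lemma}
\begin{proof}
Since $h(x')$ and $h(y')$ are unit vectors, the law of cosines gives
\[
|f(x)-f(y)|^2=(e^{x_d}-e^{y_d})^2+e^{x_d+y_d}|h(x')-h(y')|^2.
\]
The first term on the right equals $e^{2s}(x_d-y_d)^2$ for some $s$ between $x_d$ and $y_d$.
Both $e^{2s}$ and $e^{x_d+y_d}$ lie between $e^{2x_d}$ and $e^{2y_d}$, so the claims follow
from the properties of~$h$.
\end{proof}

By~\eqref{norm}, $f$ maps the half-space $\{x_d\leq0\}$ into the closed unit ball around
$-\overline a$. This ball lies in $\{x_d<0\}$, and by~\eqref{lip} the map $f$ has Lipschitz
constant $Le^{1-a}<1$ on it. Hence it contains an attracting fixed point $\xi_a$, and
\begin{equation}\label{basin}
\xi_a\in\{x_d<0\}\quad\text{and}\quad f^n(x)\to\xi_a\ \text{ whenever }x_d\leq0.
\end{equation}
(Any other fixed point $x$ has $x_d>0$ and thus $e^{x_d}=|x+\overline a|>a>L$, so it is
repelling by~\eqref{colip}.)

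We will measure the expansion of $f$ by the weights
\[
w_r:=a+\rho|r|,\quad r\in\Z^{d-1}.
\]

\begin{lemma}\label{lemma2}
There are $c_1,c_2>0$, depending only on $d$ and $\rho$, with the following property.
If $a$ is large, $1/\log a\leq\eps\leq1$ and $t=d-1+\eps$, then
\[
\frac{c_1}{\eps a^\eps}\leq\sum_{w_r\leq a^2}w_r^{-t}
\leq\sum_{r\in\Z^{d-1}}w_r^{-t}\leq\frac{c_2}{\eps a^\eps}.
\]
\end{lemma}
\begin{proof}
For $u\geq a$, the shell $\{y\in\R^{d-1}\colon u\leq a+\rho|y|<2u\}$ contains an open ball
of diameter $u/\rho$ and lies in a ball of radius $2u/\rho$. So the number of its lattice
points is comparable to $u^{d-1}$. Each of them satisfies
$2^{-d}u^{-t}\leq w_r^{-t}\leq u^{-t}$. The shells with $u=2^ka$, $k=0,1,2,\dots$, partition
$\R^{d-1}$, and the contribution of the $k$-th one is therefore comparable to
$2^{-k\eps}a^{-\eps}$, with constants depending only on $d$ and~$\rho$.

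The upper bound follows since $\sum_{k\geq0}2^{-k\eps}=1/(1-2^{-\eps})\leq2/\eps$.
For the lower bound keep only the shells with $0\leq k\leq1/\eps$. There are at least
$1/\eps$ of them, they satisfy $2^{-k\eps}\geq\frac12$, and in them
$w_r\leq2^{1+\log a}a=2a^{1+\log2}\leq a^2$.
\end{proof}

For fixed $\kappa$ and large $a$ the lemma applies to $\eps=\eps_\kappa(a)$. With this
choice $a^\eps=e^\kappa\log a/\log\log a$, and hence
\begin{equation}\label{limit}
\eps a^\eps\to e^\kappa\quad\text{as }a\to\infty.
\end{equation}
We will prove Theorem~\ref{thm2} for any $C>0$ such that
\begin{equation}\label{constant}
e^C>\max\left\{(2L)^dc_2,\ (4L)^d/c_1\right\}.
\end{equation}

\section{Proof of the upper bound in Theorem~\ref{thm2}}\label{upperbound}
Let $t:=d-1+\eps_C(a)$. By Lemma~\ref{lemma2}, \eqref{limit} and~\eqref{constant},
\[
\tau:=\sum_{r\in\Z^{d-1}}\left(\frac{2L}{w_r}\right)^t<1
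\]
for large $a$. The beams $T_r:=(Q+2\rho r)\times[0,\infty)$ cover $\{x_d\geq0\}$.
If $z\in T_r$, then $|z'|\geq\rho|r|$, as one sees coordinate by coordinate, and so
$|z+\overline a|\geq\max\{a,\rho|r|\}\geq w_r/2$. Thus~\eqref{norm} and~\eqref{colip} give
\begin{equation}\label{step}
|x-y|\leq\frac{2L}{w_r}|f(x)-f(y)|
\quad\text{if }x,y\in T_s\text{ and }f(x),f(y)\in T_r.
\end{equation}

Fix $s\in\Z^{d-1}$ and $R\in\N$, and let $A$ be the set of $x\in J_{\rm r}(f)\cap T_s$ such
that $|f^n(x)|\leq R$ for infinitely many~$n$. Since $J_{\rm r}(f)$ is the union of these
countably many sets, it suffices to prove that $\dim A\leq t$.

For $r_1,\dots,r_n\in\Z^{d-1}$ put
\[
A(r_1,\dots,r_n):=\left\{x\in T_s\colon f^j(x)\in T_{r_j}\text{ for }1\leq j\leq n,\
|f^n(x)|\leq R\right\}.
\]
Applying~\eqref{step} $n$ times shows that this set has diameter at most
$2R\prod_{j=1}^n(2L/w_{r_j})$. By~\eqref{basin}, the orbit of a point of $A$ never leaves
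the beams. So for every $N\in\N$ the sets $A(r_1,\dots,r_n)$ with $n\geq N$ cover $A$, and
\[
\sum_{n\geq N}\ \sum_{r_1,\dots,r_n}\bigl(\diam A(r_1,\dots,r_n)\bigr)^t
\leq(2R)^t\sum_{n\geq N}\tau^n\to0\quad\text{as }N\to\infty.
\]
Hence $\dim A\leq t$.\qed

\section{Proof of the lower bound in Theorem~\ref{thm2}}\label{lowerbound}
The next lemma is a version, stated for the forward maps, of a standard estimate for
iterated function systems; see Moran~\cite{Moran1946} for similarities and
Falconer~\cite[Proposition~9.7]{Falconer1990} for bi-Lipschitz contractions.

\begin{lemma}\label{lemma3}
Let $X\subset\R^d$ be compact and non-empty, and let $X_1,\dots,X_m$, with $m\geq2$, be
pairwise disjoint compact subsets of $X$. Suppose that for each $j$ there is a
$\lambda_j$-Lipschitz map $g_j$ of $X_j$ onto $X$. If $t>0$ and
$\sum_j\lambda_j^{-t}\geq1$, then $\dim X\geq t$.
\end{lemma}
\begin{proof}
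Let $\delta>0$ be the least distance between two of the $X_j$. As $X$ is compact, it
suffices to show that $\sum_{U\in\mathcal U}(\diam U)^t\geq\delta^t$ for every finite cover
$\mathcal U$ of~$X$. Suppose that $\mathcal U$ is a counterexample with as few members as
possible. Every member has diameter less than $\delta$, so the non-empty families
$\mathcal U_j:=\{U\in\mathcal U\colon U\cap X_j\neq\emptyset\}$ are pairwise disjoint.
In particular, each has fewer members than $\mathcal U$. The sets $g_j(U\cap X_j)$ with
$U\in\mathcal U_j$ cover $X$, so minimality yields
$\lambda_j^t\sum_{U\in\mathcal U_j}(\diam U)^t\geq\delta^t$. Therefore
\[
\sum_{U\in\mathcal U}(\diam U)^t\geq\delta^t\sum_{j=1}^m\lambda_j^{-t}\geq\delta^t,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}]
Let $t:=d-1+\eps_{-C}(a)$ and $S:=\{r\in\Z^{d-1}\colon w_r\leq a^2\}$. For large $a$ the
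finite set $S$ contains $0$ and at least one other point, and Lemma~\ref{lemma2},
\eqref{limit} and~\eqref{constant} give
\begin{equation}\label{large}
\sum_{r\in S}(4Lw_r)^{-t}\geq1.
\end{equation}

Put $K:=Q\times[0,a]$ and $v_r:=(4\rho r,0)\in\R^d$. The $v_r$ are periods of $f$, and the
boxes $K+v_r$ are pairwise disjoint. Let $W:=\bigcup_{r\in S}(K+v_r)$.
If $r\in S$ and $z\in K+v_r$, then, since $a$ is large,
\begin{equation}\label{box}
1\leq z_d+a\leq|z+\overline a|\leq4\rho|r|+\rho\sqrt{d-1}+2a\leq4w_r\leq4a^2\leq e^a.
\end{equation}
As $F(K)=\{y\colon y_d\geq0,\ 1\leq|y|\leq e^a\}$, it follows that
\begin{equation}\label{onto}
f(K)\supset W\supset K.
\end{equation}

Let $Y$ be the set of points whose whole orbit lies in $W$. By~\eqref{onto}, the nested
compact sets $\bigcap_{j=0}^nf^{-j}(W)$ are non-empty, so their intersection $Y$ is compact
and non-empty. Moreover $Y\subset J_{\rm bd}(f)$, because $W$ is compact and does not
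contain $\xi_a$, by~\eqref{basin}. Put $X:=Y\cap K$. Periodicity gives
$Y\cap(K+v_r)=X+v_r$ for $r\in S$. In particular, $X\neq\emptyset$.

The sets
\[
X_r:=\{x\in K\colon f(x)\in X+v_r\},\quad r\in S,
\]
are thus pairwise disjoint compact subsets of $X$, and by~\eqref{onto} the map $f-v_r$ takes
$X_r$ onto~$X$. For $x\in X_r$ we have $e^{x_d}\leq4w_r$ by~\eqref{norm} and~\eqref{box}.
So~\eqref{lip} shows that $f-v_r$ is $4Lw_r$-Lipschitz on $X_r$. Now Lemma~\ref{lemma3}
and~\eqref{large} yield $\dim J_{\rm bd}(f)\geq\dim X\geq t$.
\end{proof}

\begin{remark}
Let $a\geq1$ be arbitrary and choose a large $b\geq a$. The construction above still works
for $f_a$ if $a$ is replaced by $b$ in the definitions of $w_r$, $t$, $S$ and~$K$.
It produces a compact forward invariant subset of $\{x_d\geq0\}$ of dimension at least
$d-1+\eps_{-C}(b)>d-1$. Hence $\dim J_{\rm bd}(f_a)>d-1$ whenever $a\geq1$ and $f_a$ has an
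attracting fixed point $\xi_a\in\{x_d<0\}$. This contains the second result of Bergweiler
and Ding~\cite[Theorem~2.1]{Bergweiler2021}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bergweiler2010}
W.~Bergweiler, Karpi\'nska's paradox in dimension 3.
Duke Math. J. 154 (2010), 599--630.
\bibitem{Bergweiler2026}
W.~Bergweiler, W.~Cui and L.~Wang, On the Hausdorff dimension of the set of non-escaping
points in the Julia set. Preprint (2026), arXiv:2609.15412.
\bibitem{Bergweiler2021}
W.~Bergweiler and J.~Ding, Non-escaping points of Zorich maps.
Israel J. Math. 243 (2021), 27--43. Numbering as in arXiv:1910.13096.
\bibitem{Comduehr2019}
P.~Comd\"uhr, On the differentiability of hairs for Zorich maps.
Ergodic Theory Dynam. Systems 39 (2019), 1824--1842.
\bibitem{Devaney1984}
R.~L.~Devaney and M.~Krych, Dynamics of $\exp(z)$.
Ergodic Theory Dynam. Systems 4 (1984), 35--52.
\bibitem{Falconer1990}
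K.~Falconer, Fractal geometry. Mathematical foundations and applications.
Wiley, Chichester, 1990.
\bibitem{Iwaniec2001}
T.~Iwaniec and G.~Martin, Geometric function theory and non-linear analysis.
Oxford University Press, New York, 2001.
\bibitem{Karpinska1999}
B.~Karpi\'nska, Area and Hausdorff dimension of the set of accessible points of the Julia
sets of $\lambda e^z$ and $\lambda\sin z$. Fund. Math. 159 (1999), 269--287.
\bibitem{McMullen1987}
C.~McMullen, Area and Hausdorff dimension of Julia sets of entire functions.
Trans. Amer. Math. Soc. 300 (1987), 329--342.
\bibitem{Moran1946}
P.~A.~P.~Moran, Additive functions of intervals and Hausdorff measure.
Proc. Cambridge Philos. Soc. 42 (1946), 15--23.
\bibitem{Urbanski2003}
M.~Urba\'nski and A.~Zdunik, The finer geometry and dynamics of the hyperbolic exponential
family. Michigan Math. J. 51 (2003), 227--250.
\bibitem{Zorich1967}
V.~A.~Zorich, A theorem of M.~A.~Lavrent'ev on quasiconformal space maps.
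Math. USSR Sb. 3 (1967), 389--403.
\end{thebibliography}
\end{document}
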